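\documentclass[12pt, a4paper, reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\reg}{reg}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

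\title[Least gradient in randomized spaces]{A sharp threshold\\ for functions of least gradient\\ in randomized metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Uniqueness and continuity in the least gradient problem can fail when the metric and the density of the measure are less regular than $C^{1,1}$. We show that, in dimensions $n\ge3$, random signs lower this threshold by exactly one derivative. Take any metric and density of class $C^{1,\alpha}$, $\alpha>0$, and change the signs of the wavelet coefficients of their logarithms at random. Almost surely, all perimeter minimizers of the resulting space satisfy the strong maximum principle, also at singular points. Consequently, in every strictly mean convex domain with connected boundary, the Dirichlet problem with continuous data has a unique solution, which is continuous. For Lipschitz data the whole family of $p$-harmonic functions converges to it as $p\to1$. For each $\alpha<1$ we construct a density of class $C^{0,\alpha}$ for which the maximum principle and continuity fail for every choice of signs.
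\end{abstract}

\tableofcontents

\section{Introduction}

Solutions to the Dirichlet problem for functions of least gradient exist in great generality. Korte, Lahti, Li and Shanmugalingam~\cite{KLLS} constructed them in doubling metric measure spaces supporting a $(1,1)$-Poincar\'e inequality, as limits of $p$-harmonic functions along a sequence $p_k\to1$, extending the Euclidean work of Juutinen~\cite{Ju}. They leave open whether the whole family converges. This would follow from uniqueness, but in metric spaces solutions need be neither unique nor continuous, even in domains with positive mean curvature; see~\cite{HKLS,LMSS}. It is therefore natural to ask how much regularity of the space these properties require.

In the Euclidean space, uniqueness and continuity were proved by Sternberg, Williams and Ziemer~\cite{SWZ}, using the strong maximum principle of Simon~\cite{Si}. Jerrard, Moradifam and Nachman~\cite{JMN} proved uniqueness for weights and metrics of class $C^{1,1}$, and continuity in low dimensions; Zuniga~\cite{Zu} obtained continuous solutions in all dimensions for $C^2$ weights. It was also shown in~\cite{JMN} that both properties can fail for weights of class $C^{1,\alpha}$, for any $\alpha<1$. Thus two derivatives are needed in the worst case.

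In this paper we show that in the typical case the threshold is one derivative. Equip $\R^n$, $n\ge3$, with a Riemannian metric and a weight of H\"older class $C^s$, expand their logarithms in wavelets, and multiply the coefficients by independent random signs. This does not change the H\"older class. Nevertheless, if $s>1$, then almost surely the strong maximum principle holds for all perimeter minimizers (Theorem~\ref{thm:smp}). Uniqueness, continuity, and convergence of the whole family of $p$-harmonic functions follow (Theorem~\ref{thm:dirichlet}). The exceptional set of signs does not depend on the domain or on the boundary data. If $s<1$, then there is a weight for which no choice of signs helps (Theorem~\ref{thm:sharp}).

The reason for the gain is the following. The difference of two minimal graphs satisfies a linear equation whose potential involves second derivatives of the coefficients, restricted to the graphs. Along a \emph{fixed} hypersurface, random signs make this potential the divergence of a bounded vector field. The difficulty is that minimal hypersurfaces depend on the signs and form an infinite dimensional family. We show that, up to an error of about $2^{-j}$, they all belong to a set of at most $\exp(Cj^C)$ graphs which is determined by the signs at scales larger than $2^{-j}$. The signs at scale $2^{-j}$ are independent of this set, and so they cancel along all of its members. The cancellation and the counting depend on each other, and are proved together by induction on $j$.

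Several of the ingredients have earlier sources. Randomizing the signs of a series goes back to Paley and Zygmund, and was used for rough initial data in~\cite{BT}. Uniqueness for ordinary differential equations by averaging along trajectories is due to Davie~\cite{Da} and to Catellier and Gubinelli~\cite{CG}; our fields $G_i^v$ are analogs of their averaged fields. The closest work is that of Colombo, Hess-Childs and Rowan~\cite{CHR} on trajectories of multiscale random velocity fields. There the large scales sweep a curve across the small ones, and half a derivative is gained. Minimal surfaces in random environments have also been studied at large scales, see for example~\cite{DEHP}. Our treatment of singular points follows Simon's blow-up argument~\cite{Si}, and the passage to the Dirichlet problem follows~\cite{SWZ,JMN}. We do not treat the endpoint $s=1$. The example for $s<1$ is not statistically homogeneous, and we do not know the threshold for stationary random weights.

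Section~2 contains the definitions and the known results that we use. In Section~3 we prove the cancellation along a fixed graph, and in Section~4 we extend it to all minimal graphs. The strong maximum principle is proved in Section~5 and applied to the Dirichlet problem in Section~6. The example is constructed in Section~7. The appendix contains a standard lower density bound.

\section{Preliminaries}

Throughout the paper $n\ge3$ and $d=n-1$. Balls in $\R^n$ are denoted by $B(z,r)$, and $B_r$ is the ball of radius $r$ about the origin in $\R^d$. The letters $C,c$ denote positive constants that may change from line to line. For $0<s<1$ we let $C^s$ be the class of bounded $s$-H\"older functions on $\R^n$, and for $1<s<2$ the class of bounded functions with gradient in $C^{s-1}$.

Let $\V=\R\times\mathrm{Sym}_n$, where $\mathrm{Sym}_n$ is the space of symmetric matrices. A bounded continuous map $a=(a',a'')\colon\R^n\to\V$ defines a metric measure space $X_a$, namely $\R^n$ with the Riemannian metric $g=e^{2a''}$ and the measure $e^{a'}\,dz$. This space is doubling and supports a $(1,1)$-Poincar\'e inequality. By Reshetnyak's theorems, its total variation is
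\[
\Vert Du\Vert(A)=\int_A\Phi\Big(a,\frac{Du}{|Du|}\Big)\,d|Du|,\qquad \Phi(t,\nu):=e^{t'}|e^{-t''}\nu|.
\]
We write $P(E,A)=\Vert D\chi_E\Vert(A)$ and $P(E)=P(E,\R^n)$. Sets are identified up to null sets, and $\partial E$ denotes the support of $P(E,\cdot)$. A set $E$ of locally finite perimeter is \emph{minimal} in an open set $U$ if $P(E,U')\le P(E',U')$ whenever $E\Delta E'\Subset U'\Subset U$.

\begin{definition}
The space $X_a$ satisfies the \emph{strong maximum principle} if, whenever $E_1\subset E_2$ are minimal in an open set $U$ and $z\in U\cap\partial E_1\cap\partial E_2$, we have $E_1=E_2$ in a neighborhood of $z$.
\end{definition}

Let $a\in C^s$ with $s>1$, and let $E$ be minimal in $U$. The first two facts below are the regularity theory for minimal sets, see~\cite{Ta,Simm}, combined with Schauder estimates.

\begin{enumerate}
\item[(R1)] Outside a relatively closed set of dimension at most $n-8$, the set $U\cap\partial E$ is a $C^2$ hypersurface $\reg\partial E$, which is dense in $U\cap\partial E$. Locally in $U$ we have $\cH^d(\partial E\cap B(z,r))\le Cr^d$.
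\item[(R2)] If $z\in U\cap\partial E$ and $\rho_k\to0$, then a subsequence of $(E-z)/\rho_k$ converges to a cone $\mathbf C$, with $0\in\partial\mathbf C$, which minimizes perimeter for the constant metric $g(z)$. The boundaries converge as measures, locally in the Hausdorff sense, and as $C^2$ graphs near each point of $\reg\partial\mathbf C$.
\item[(R3)] Two such cones $\mathbf C_1\subset\mathbf C_2$ coincide~\cite[Corollary~1]{Si}. The manifold $\Sigma=\reg\partial\mathbf C$ is connected, and every positive superharmonic function on $\Sigma$ has positive infimum on $\Sigma\cap B(0,1)$. This is the Harnack inequality of Bombieri and Giusti~\cite{BG}, in the form used in~\cite{Si}.
\end{enumerate}

Next we define the randomization. Fix an orthonormal wavelet $\psi$ on $\R$ with scaling function $\varphi$, both compactly supported and of class $C^4$. For $j\ge0$ let $\psi_\lambda$, $\lambda\in I_j$, be the tensor product wavelets on $\R^n$ of generation $j$. Thus $\psi_\lambda(z)=\prod_k\psi^{(k)}(2^jz_k-m_k)$, where $m\in\Z^n$, each $\psi^{(k)}$ is $\varphi$ or $\psi$, and not all of them are $\varphi$. For $s\in(0,2)\setminus\{1\}$, a map $a$ belongs to $C^s$ if and only if
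\begin{equation}\label{eq:expansion}
a=a_*+\sum_{j\ge0}\sum_{\lambda\in I_j}c_\lambda\psi_\lambda,\qquad |c_\lambda|\le C2^{-js}\ \text{ for }\lambda\in I_j,
\end{equation}
where $a_*$ is a combination of scaling functions with bounded coefficients; see~\cite[Chapter~6]{Me}.

\begin{definition}
Let $\omega=(\omega_\lambda)$ be independent signs, equal to $\pm1$ with probability $1/2$. The \emph{randomization} $a^\omega$ of $a$ is obtained by replacing $c_\lambda$ with $\omega_\lambda c_\lambda$ in~\eqref{eq:expansion}.
\end{definition}

Finally we recall two estimates for linear equations. Let $q=2d$, and for a distribution $R$ on $B_r$ set
\[
\Vert R\Vert_{*,r}:=\inf\big\{\Vert f_1\Vert_{L^q(B_r)}+\Vert f_0\Vert_{L^q(B_r)}:\,R=\dv f_1+f_0\big\}.
\]

\begin{definition}
Given $w\in C^1(B_r)$, a \emph{lower order term in $w$ of size $\eps$} on $B_r$ is a distribution of the form
\[
\dv(wW)+b\cdot\nabla w+Vw,\qquad \Vert W\Vert_{L^\infty}+\Vert b\Vert_{L^\infty}+\Vert V\Vert_{L^q}\le\eps.
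\]
\end{definition}

For $r\le4$, multiplication by a Lipschitz function $h$ increases the norm $\Vert\cdot\Vert_{*,r}$, and the size of a lower order term, by a factor of at most $C\Vert h\Vert_{W^{1,\infty}}$.

Let $3\le r\le4$, let $A$ be a uniformly elliptic Lipschitz matrix field, and suppose that $w\in C^1(B_r)$ satisfies $\dv(A\nabla w)=T+R$, where $T$ is a lower order term in $w$ of size $1$. The interior $L^q$ estimate (see for example~\cite[Chapter~7]{GM}), applied on balls of radius $\sigma\le1$, gives
\begin{equation}\label{eq:Lq}
\Vert\nabla w\Vert_{L^q(B_{r-\sigma})}\le C\sigma^{-1}\big(\Vert w\Vert_{L^\infty(B_r)}+\Vert R\Vert_{*,r}\big).
\end{equation}
If $R=0$ and $w\ge0$, then by the Harnack inequality of~\cite{Se},
\begin{equation}\label{eq:Harnack}
\sup_{B_2}w\le C\inf_{B_2}w.
\end{equation}
Here $C$ depends only on $d$ and on the ellipticity and Lipschitz constants of $A$.

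\section{Averaging along a fixed graph}

In Sections~3--5 we fix $a\in C^s$ with $1<s<2$, and set $\delta:=(s-1)/2$. In Sections~3 and~4, constants depend on $a$, $s$, $n$ and the wavelets, but not on the signs or on the chart introduced below.

A \emph{chart of generation $J$} is a map $(x,y)\mapsto z_0+2^{-J}O(x,y)$ from $\R^d\times\R$ to $\R^n$, where $O$ is a rotation. Fix such a chart and set $\kappa:=2^{-J}$. In the chart, $a^\omega$ becomes
\[
\zeta=\zeta_0+\sum_{i\ge0}\eta_i,
\]
where $\eta_i$ is the contribution of the wavelets of generation $J+i$, and $\zeta_0$ is the contribution of $a_*$ and of the generations below $J$. Let $\zeta_j:=\zeta_0+\sum_{i<j}\eta_i$. These maps take values in a fixed compact set, and by~\eqref{eq:expansion},
\begin{equation}\label{eq:bounds}
|\nabla^k\eta_i|\le C\kappa2^{i(k-s)}\quad(0\le k\le4),\qquad |\nabla\zeta_j|+|\nabla^2\zeta_0|\le C\kappa.
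\end{equation}
We consider graphs of functions in the class
\[
\cK:=\{u\in C^2(B_4):\,|u|\le1,\ |\nabla u|\le1,\ |\nabla^2u|\le1\}.
\]
For $v\in\cK$ define
\[
G_i^v(x,y):=\frac1{\cH^{d-1}(\partial B_1)}\int_{B_4}\frac{x-x'}{|x-x'|^d}\,\partial_y\eta_i(x',v(x')+y)\,dx'.
\]
Here and below, formulas involving $\V$-valued maps are read componentwise. The field $G_i^v$ is $C^1$ on $B_4\times\R$, and $\dv_xG_i^v(x,y)=\partial_y\eta_i(x,v(x)+y)$. Hence for $u\in\cK$ the chain rule gives
\begin{equation}\label{eq:chain}
\partial_y\eta_i(x,u)=\dv\big[G_i^v(x,u-v)\big]-\partial_yG_i^v(x,u-v)\cdot\nabla(u-v).
\end{equation}

\begin{definition}
Let $\beta_i:=\sqrt\kappa\,2^{-i\delta}$. We say that $\eta_i$ \emph{averages along} $v\in\cK$ if
\[
|\partial_y^kG_i^v|\le\beta_i2^{i(k-1)}\quad\text{on }B_4\times[-2,2],\qquad k=0,1,2.
\]
\end{definition}

\begin{lemma}\label{lem:average}
If $J$ is large enough, then for each fixed $v\in\cK$ and $i\ge0$, the probability that $\eta_i$ does not average along $v$ is at most $\exp(-c2^{i\delta}/\kappa)$.
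\end{lemma}

\begin{proof}
Fix $(x,y)$ and $k$. We have $\partial_y^kG_i^v(x,y)=\sum_{\lambda\in I_{J+i}}\omega_\lambda g_\lambda$, where the $g_\lambda$ are deterministic and
\[
|g_\lambda|\le C\kappa2^{i(k+1-s)}\int_{Q_\lambda}|x-x'|^{1-d}\,dx'.
\]
Here $Q_\lambda$ is the set of $x'\in B_4$ for which the point with coordinates $(x',v(x')+y)$ lies in the support of $\psi_\lambda$. These sets have bounded overlap and diameter at most $C2^{-i}$.

The integrals over those $Q_\lambda$ that come within $2^{-i}$ of $x$ have sum at most $C2^{-i}$. By the Cauchy--Schwarz inequality, the squares of the other integrals have sum at most
\[
C2^{-id}\int_{2^{-i}<|x'|<8}|x'|^{2-2d}\,dx'\le C(i+1)2^{-2i}.
\]
This is where we use $d\ge2$. Thus $\sum_\lambda|g_\lambda|^2\le C\kappa^2(i+1)2^{2i(k-s)}$. Since $s-1-\delta=\delta$, Hoeffding's inequality gives
\[
\mathbb P\Big(|\partial_y^kG_i^v(x,y)|>\tfrac12\beta_i2^{i(k-1)}\Big)\le C\exp\Big(-\frac{c\,2^{2i\delta}}{\kappa(i+1)}\Big).
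\]
By~\eqref{eq:bounds}, $\partial_y^kG_i^v$ is $1/2$-H\"older on $B_4\times[-2,2]$ with constant $C\kappa2^{4i}$, for all signs. It therefore suffices to exclude the above event at $C2^{Ci}$ points. For small $\kappa$ this factor is absorbed by the exponential.
\end{proof}

The next lemma transfers the cancellation to nearby graphs. Note that in part~(2) only one of the two functions has to be close to $v_0$.

\begin{lemma}\label{lem:transfer}
Suppose that $\eta_i$ averages along $v_0\in\cK$. Let $u,v\in\cK$ and $r\le4$.
\begin{enumerate}
\item We have $\Vert\partial_y\eta_i(\cdot,u)\Vert_{*,r}\le C\beta_i\big(2^{-i}+\Vert\nabla(u-v_0)\Vert_{L^q(B_r)}\big)$.
\item On $B_r$, the function $\partial_y\eta_i(\cdot,u)-\partial_y\eta_i(\cdot,v)$ is a lower order term in $u-v$ of size $C\beta_i\big(1+2^i\Vert\nabla(v-v_0)\Vert_{L^q(B_r)}\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~(1) is immediate from~\eqref{eq:chain}. For~(2), let $G=G_i^{v_0}$, $w=u-v$ and $e=v-v_0$. By~\eqref{eq:chain}, the difference equals
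\begin{align*}
\dv\big[G(x,e+w)-G(x,e)\big]&-\partial_yG(x,e+w)\cdot\nabla w\\
&-\big[\partial_yG(x,e+w)-\partial_yG(x,e)\big]\cdot\nabla e.
\end{align*}
Both $e$ and $e+w$ take values in $[-2,2]$, where $|\partial_yG|\le\beta_i$ and $|\partial_y^2G|\le\beta_i2^i$. The claim follows.
\end{proof}

\section{Differences of minimal graphs}

We keep the chart of Section~3. Up to a constant factor, the perimeter carried by the graph of $u$ is $\int F(\zeta(x,u),\nabla u)\,dx$, where $F(t,p):=\Phi(t,O(-p,1))$. The function $F$ is smooth and $F_{pp}$ is positive definite. The Euler--Lagrange operator is
\[
\cE[\zeta]u:=\dv\big[F_p(\zeta(x,u),\nabla u)\big]-F_t(\zeta(x,u),\nabla u)\cdot\partial_y\zeta(x,u),
\]
and $\cE[\zeta_j]$ is defined in the same way. The following is the main estimate of the paper.

\begin{theorem}\label{thm:difference}
If $J$ is large enough, then the following holds with probability at least $1-\exp(-c2^J)$. For all $u,v\in\cK$ with $\cE[\zeta]u=\cE[\zeta]v=0$, and with
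\begin{equation}\label{eq:A}
w:=u-v,\qquad A:=\int_0^1F_{pp}\big(\zeta(x,u),\nabla v+\theta\nabla w\big)\,d\theta,
\end{equation}
the distribution $\dv(A\nabla w)$ is a lower order term in $w$ of size $C2^{-J/2}$ on $B_3$.
\end{theorem}

Note that $A$ is uniformly elliptic and Lipschitz, with fixed constants.

For the proof, let $M\ge1$ be a constant to be chosen, and set
\[
r_j:=3+\frac1{j+1},\qquad \tau_j:=M2^{-j+j\delta/2}.
\]
Define decreasing classes of approximate solutions by $\cA_{-1}:=\cK$ and
\[
\cA_j:=\big\{u\in\cA_{j-1}:\,\Vert\cE[\zeta_j]u\Vert_{*,r_j}\le2^{-j}\big\}.
\]
Let $\cN_j\subset\cA_j$ be a set of least cardinality such that for each $u\in\cA_j$ there is $v\in\cN_j$ with
\[
\Vert\nabla(u-v)\Vert_{L^q(B_{r_{j+1}})}\le\tau_j.
\]
It is finite by the Arzel\`a--Ascoli theorem. The class $\cA_j$ depends on only finitely many signs, all of generation less than $J+j$, and we choose $\cN_j$ as a function of these signs. Thus $\cN_j$ \emph{is independent of $(\eta_i)_{i\ge j}$}. Let $\cG_j$ be the event that every $\eta_i$, $i\ge j$, averages along every $v\in\cN_j$.

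\begin{lemma}\label{lem:linearize}
Suppose that $\cG_i$ occurs for all $i<j$, and let $u,v\in\cA_j$. Define $w$ and $A$ by~\eqref{eq:A}, with $\zeta_j$ in place of $\zeta$. Then on $B_{r_j}$,
\[
\cE[\zeta_j]u-\cE[\zeta_j]v-\dv(A\nabla w)
\]
is a lower order term in $w$ of size $CM\sqrt\kappa$.
\end{lemma}

\begin{proof}
Write $F_t[u]=F_t(\zeta_j(x,u),\nabla u)$. The expression equals
\begin{align*}
&\dv\big[F_p(\zeta_j(x,u),\nabla v)-F_p(\zeta_j(x,v),\nabla v)\big]-\big(F_t[u]-F_t[v]\big)\cdot\partial_y\zeta_j(x,v)\\
&\qquad-F_t[u]\cdot\big(\partial_y\zeta_j(x,u)-\partial_y\zeta_j(x,v)\big).
\end{align*}
Since $|\nabla\zeta_j|\le C\kappa$, the first two terms are lower order terms of size $C\kappa$. In the third, $\Vert F_t[u]\Vert_{W^{1,\infty}}\le C$, and the contribution of $\zeta_0$ has size $C\kappa$ by~\eqref{eq:bounds}. For each $i<j$ we have $v\in\cA_i$ and $r_j\le r_{i+1}$. So we can apply Lemma~\ref{lem:transfer}(2) to $\eta_i$, taking for $v_0$ a member of $\cN_i$ that approximates $v$. The total size of these contributions is at most
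\[
C\sum_{i<j}\beta_i(1+2^i\tau_i)\le CM\sqrt\kappa\sum_{i\ge0}2^{-i\delta/2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:count}
We can choose $M$ so that the following holds for all large $J$ and all $j\ge0$. If $\cG_i$ occurs for all $i<j$, then
\begin{equation}\label{eq:count}
\#\cN_j\le\exp\big(M(j+2)^{6d+1}\big).
\end{equation}
\end{lemma}

\begin{proof}
Once $M$ is chosen, we take $J$ so large that the size in Lemma~\ref{lem:linearize} is at most $1$. The constants below then do not depend on $M$.

Let $\sigma:=(r_j-r_{j+1})/(j+1)\ge(j+2)^{-3}$. For $u,v\in\cA_j$ and $w=u-v$, Lemma~\ref{lem:linearize} and~\eqref{eq:Lq} give
\begin{equation}\label{eq:step}
\Vert\nabla w\Vert_{L^q(B_{r-\sigma})}\le C\sigma^{-1}\big(\Vert w\Vert_{L^\infty(B_r)}+2^{1-j}\big),\qquad 3\le r\le r_j.
\end{equation}
As $q=2d$, the left-hand side controls the $1/2$-H\"older seminorm of $w$ on $B_{r-\sigma}$. Let $Y:=B_4\cap c_1\sigma^2\Z^d$, and suppose that $|w|\le2^{-j}$ on $Y$. Each point of $B_{r-\sigma}$ is within $\sqrt d\,c_1\sigma^2$ of $Y\cap B_{r-\sigma}$. Hence, if the constant $c_1$ is small enough,
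\[
\Vert w\Vert_{L^\infty(B_{r-\sigma})}\le\tfrac12\Vert w\Vert_{L^\infty(B_r)}+2^{1-j}.
\]
We apply this $j$ times, starting from $r=r_j$ and $|w|\le2$, and obtain $|w|\le6\cdot2^{-j}$ on $B_{r_{j+1}+\sigma}$. By~\eqref{eq:step} once more,
\[
\Vert\nabla w\Vert_{L^q(B_{r_{j+1}})}\le C(j+2)^32^{-j}\le\tau_j,
\]
provided $M$ is large.

Now divide $[-1,1]$ into $2^{j+1}$ intervals of length $2^{-j}$, and classify the functions in $\cA_j$ by the intervals that contain their values on $Y$. By the above, one function from each nonempty class gives a competitor for $\cN_j$. There are at most $2^{(j+1)\#Y}$ classes, and $\#Y\le C(j+2)^{6d}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:difference}]
If $j$ is the first index for which $\cG_j$ fails, then~\eqref{eq:count} holds. We condition on the signs of generation less than $J+j$, which determine $\cN_j$, and use Lemma~\ref{lem:average}. The probability that~\eqref{eq:count} holds and $\cG_j$ fails is thus at most
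\[
\exp\big(M(j+2)^{6d+1}\big)\sum_{i\ge j}\exp(-c2^{i\delta}/\kappa).
\]
For small $\kappa$, the sum of these numbers over $j\ge0$ is at most $\exp(-c/\kappa)$, with a smaller $c$. So we may assume that all the events $\cG_j$ occur.

We claim that every $u\in\cK$ with $\cE[\zeta]u=0$ belongs to all the classes $\cA_j$. We have $\cE[\zeta_j]u=\cE[\zeta_j]u-\cE[\zeta]u$ and $|\zeta-\zeta_j|\le C\kappa2^{-js}$, and so for $r\le4$,
\begin{equation}\label{eq:residual}
\Vert\cE[\zeta_j]u\Vert_{*,r}\le C\kappa2^{-js}+C\sum_{i\ge j}\Vert\partial_y\eta_i(\cdot,u)\Vert_{*,r}.
\end{equation}
For $j=0$ the right-hand side is at most $C\kappa$ by~\eqref{eq:bounds}, and so $u\in\cA_0$. Suppose that $u\in\cA_j$, and choose $v_0\in\cN_j$ approximating $u$. By $\cG_j$, Lemma~\ref{lem:transfer}(1) and~\eqref{eq:residual},
\[
\Vert\cE[\zeta_{j+1}]u\Vert_{*,r_{j+1}}\le C\kappa2^{-j}+C\sum_{i>j}\beta_i(2^{-i}+\tau_j)\le CM\sqrt\kappa\,2^{-j}.
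\]
For large $J$ this is at most $2^{-j-1}$. Thus $u\in\cA_{j+1}$, which proves the claim.

Given two solutions $u,v\in\cK$, we can now repeat the proof of Lemma~\ref{lem:linearize} on $B_3$ with $\zeta$ in place of $\zeta_j$. Indeed, the series $\sum_i\partial_y\eta_i$ converges uniformly, and the sizes of the corresponding lower order terms have sum at most $CM\sqrt\kappa$. This proves the theorem.
\end{proof}

\section{The strong maximum principle}

\begin{theorem}\label{thm:smp}
Let $n\ge3$ and let $a\in C^s$ with $1<s<2$. Then for almost every $\omega$, the space $X_{a^\omega}$ satisfies the strong maximum principle.
\end{theorem}

We first specify the event of full probability. Fix a finite set of rotations $O$ such that the vectors $Oe_n$ are $1/100$-dense in the unit sphere. Call a chart of generation $J$ \emph{admissible} if it uses one of these rotations, and if its center satisfies $z_0\in2^{-J}(100n)^{-1}\Z^n$ and $|z_0|\le J$. There are at most $CJ^n2^{Jn}$ such charts. By the Borel--Cantelli lemma, almost surely the conclusion of Theorem~\ref{thm:difference} holds in all admissible charts of sufficiently large generation. We fix such an $\omega$. The rest of the section is deterministic.

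Let $E_1\subset E_2$ be minimal in $U$, and let $z\in U\cap\partial E_1\cap\partial E_2$. In this section, distances, normals and curvatures refer to the constant metric $g(z)$. By (R2) and (R3), any sequence $\rho_k\to0$ has a subsequence along which $(E_1-z)/\rho_k$ and $(E_2-z)/\rho_k$ converge to the same cone $\mathbf C$. Over each compact subset of $\Sigma=\reg\partial\mathbf C$ and for large $k$, the rescaled boundaries are normal graphs of two ordered functions that tend to zero in $C^2$. Let $w_k\ge0$ be the difference of these functions.

\begin{lemma}\label{lem:blowup}
For each compact $K\subset\Sigma$ we have $\sup_Kw_k\le C_K\inf_Kw_k$ for all large $k$. If $m_k>0$ and the functions $w_k/m_k$ are locally uniformly bounded, then a subsequence of them converges locally uniformly to a Jacobi field on $\Sigma$.
\end{lemma}

\begin{proof}
Since $\Sigma$ is connected, it suffices to argue near a point $\bar z\in\Sigma$. Fix a small $\theta>0$, and choose $J_k$ with $\theta/2<2^{-J_k}/\rho_k\le\theta$. Take an admissible chart of generation $J_k$ whose center is nearest to $z+\rho_k\bar z$, and whose horizontal plane is nearest to $T_{\bar z}\Sigma$. If $\theta$ is small, depending on the curvature of $\Sigma$ near $\bar z$, then for large $k$ the two boundaries are given in this chart by functions $v_k\le u_k$ in $\cK$. They solve the Euler--Lagrange equation, and so Theorem~\ref{thm:difference} applies to them. At corresponding points, $w_k$ is comparable to $u_k-v_k$. The first claim now follows from~\eqref{eq:Harnack}.

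For the second claim, pass to a subsequence along which the rescaled charts converge. Then $u_k$ and $v_k$ converge in $C^2$ to a function $u$ whose graph is a piece of $\Sigma$. By~\eqref{eq:Lq}, a further subsequence of $(u_k-v_k)/m_k$ converges uniformly on $B_2$, and weakly in $W^{1,q}(B_2)$, to a function $\widetilde w$. The sizes of the lower order terms tend to zero, and hence
\[
\dv\big(F_{pp}(a^\omega(z),\nabla u)\nabla\widetilde w\big)=0.
\]
This is the linearized minimal surface equation of the metric $g(z)$, for a variation in the vertical direction of the chart. The normal component of this variation is thus a Jacobi field, and it is the limit of $w_k/m_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smp}]
For $\theta>0$ let $\mathcal R(\rho)$ be the set of $z'\in\partial E_1$ with $|z'-z|=\rho$ such that $\partial E_1\cap B(z',\theta\rho)$ is regular and has curvature at most $1/(\theta\rho)$. Every blow-up cone has regular points on the unit sphere. So by (R2) and a contradiction argument, we can fix $\theta$ such that $\mathcal R(\rho)\ne\emptyset$ for all small $\rho$. Along a blow-up sequence and for fixed $t>0$, the curvature bound implies that all limit points of the sets $(\mathcal R(t\rho_k)-z)/\rho_k$ are regular points of the cone. Set
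\[
m(\rho):=\rho^{-1}\sup_{z'\in\mathcal R(\rho)}\dist(z',\partial E_2).
\]
Since the two sets have the same blow-ups, $m(\rho)\to0$ as $\rho\to0$.

We claim that $m(\rho)=0$ for all small $\rho$. If not, we can choose $\rho_k\to0$ such that $m(\rho_k)>0$ and $m(\rho)\le2m(\rho_k)$ for all $\rho\le\rho_k$. Pass to a blow-up. On compact subsets of $\Sigma$, the distance from a point of the first rescaled boundary to the second is $(1+o(1))w_k$. Hence $w_k/m(\rho_k)$ is comparable to $1$ along a sequence of points converging in $\Sigma$. By Lemma~\ref{lem:blowup}, a subsequence of $w_k/m(\rho_k)$ converges to a positive Jacobi field $w$, which is in particular superharmonic. For $0<t<1$, at a limit point of the sets $(\mathcal R(t\rho_k)-z)/\rho_k$ we have $w\le2t$. Thus $w$ has infimum zero on $\Sigma\cap B(0,1)$. This contradicts (R3), and the claim follows.

Let $\Gamma:=\reg\partial E_1\setminus\partial E_2$. The claim holds at every contact point. At a contact point in $\reg\partial E_1$ it says that $\partial E_1\subset\partial E_2$ nearby. Therefore $\Gamma$ is a union of components of $\reg\partial E_1$.

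By the claim and the first part of Lemma~\ref{lem:blowup}, in every blow-up at $z$ the functions $w_k$ eventually vanish on each compact subset of $\Sigma$. Since the boundaries converge as measures and the singular set of the cone has measure zero, we get
\[
\cH^d(\Gamma\cap B(z,\rho))=o(\rho^d).
\]
By Lemma~\ref{lem:density}, $z\notin\overline\Gamma$. Regular points are dense, and so $\partial E_1\subset\partial E_2$ near $z$. The same argument for the complements gives $\partial E_2\subset\partial E_1$ near $z$. As the sets are nested, their normals agree at regular points. Thus $\chi_{E_2}-\chi_{E_1}$ is constant in a ball about $z$. The constant is zero, because $z\in\partial E_1$.
\end{proof}

\begin{remark}
The proof uses only that $a_*$ is bounded in $C^2$. It also applies to Gaussian fields. Let $c_\lambda=2^{-js}\gamma_\lambda$, with independent standard Gaussian vectors $\gamma_\lambda$, for the wavelets meeting a given bounded set, and $c_\lambda=0$ otherwise. Almost surely this defines a map in $C^{s'}$ for all $1<s'<s$, and randomization does not change its law. By Fubini's theorem, the space it defines almost surely satisfies the strong maximum principle.
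\end{remark}

\section{Dirichlet problem: uniqueness and continuity}

Let $\Om\subset\R^n$ be a bounded $C^2$ domain and let $f\in C(\partial\Om)$. A \emph{solution to the Dirichlet problem} in $X_a$ is a minimizer in $\BV(\Om)$ of
\[
\Vert Du\Vert(\Om)+\int_{\partial\Om}|T_+u-f|\,dP(\Om,\cdot),
\]
where $T_+u$ is the inner trace. Extend $f$ to a continuous compactly supported BV function on $\R^n$, and set $u=f$ outside $\Om$. Then it is equivalent to minimize $\Vert Du\Vert(\overline\Om)$, a minimizer exists, and for almost every $t$ the set $\{u>t\}$ has least perimeter among the sets that agree with $\{f>t\}$ outside $\Om$; see~\cite[Sections~2 and~3]{JMN}. The two formulations are the problems (T) and (B) of~\cite[Definition~4.1]{KLLS}, which coincide here because $a$ is continuous and $\partial\Om$ is smooth.

Let $\varrho$ be the Euclidean signed distance to $\partial\Om$, negative in $\Om$. If $a$ is $C^1$ near $\partial\Om$, we say that $\Om$ is \emph{strictly mean convex} in $X_a$ if $\dv[\Phi_\nu(a,\nabla\varrho)]>0$ on $\partial\Om$.

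\begin{proposition}\label{prop:dirichlet}
Suppose that $X_a$ satisfies the strong maximum principle, that $\partial\Om$ is connected, that $a$ is $C^1$ near $\partial\Om$, and that $\Om$ is strictly mean convex. Let $u_1,u_2$ be solutions with continuous data $f_1\le f_2$. Then $u_k\in C(\overline\Om)$ and $u_k=f_k$ on $\partial\Om$ for $k=1,2$, and $u_1\le u_2$.
\end{proposition}

\begin{proof}
We may assume that the extensions satisfy $f_1\le f_2$. We only use levels whose superlevel sets have the minimizing property stated above.

We begin with the boundary values. Let $z_0\in\partial\Om$, $t>f_k(z_0)$ and $E=\{u_k>t\}$. Set $\varrho_1(z)=\varrho(z)+\eps(r^2-|z-z_0|^2)$. For small $\eps$ and $r$, the field $Z=\Phi_\nu(a,\nabla\varrho_1)$ has positive divergence in $B(z_0,2r)$, and $E\cap B(z_0,2r)\subset\Om$. We have $Z\cdot\nu\le\Phi(a,\nu)$ for all $\nu$, with equality for $\nu=\nabla\varrho_1$. The set $D=E\cap\Om\cap\{\varrho_1>0\}$ lies in $B(z_0,r)$, and the divergence theorem gives
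\[
\int_D\dv Z\,dz\le P(E)-P(E\setminus D)\le0.
\]
Hence $D$ is null, and $u_k\le t$ near $z_0$. The same argument applies to $-u_k$. Thus $u_k$ has essential limit $f_k(z_0)$ at each $z_0\in\partial\Om$.

Now let $t_1>t_2$, $E_k=\{u_k>t_k\}$ and $E=E_1\cap E_2$. Outside $\Om$, the set $E$ agrees with $E_1$, and $E_1\cup E_2$ agrees with $E_2$. Since $P(E)+P(E_1\cup E_2)\le P(E_1)+P(E_2)$, we get $P(E)=P(E_1)$. So $E$ also has the minimizing property. By the first part of the proof, each point of $\partial\Om$ has a neighborhood in which $E_1$ is null or $E_2$ has full measure. Therefore $K:=\Om\cap\partial E\cap\partial E_2$ is compact. By the strong maximum principle, there is an open set $N\Subset\Om$ with $N\cap\partial E=K$.

We show that $K$ is empty. The function $\chi_E$ is locally constant on $N\setminus K$. Apply the Mayer--Vietoris sequence with coefficients in $\Z/2$ to the cover of $\R^n$ by $N$ and $\R^n\setminus K$. It yields a union $G$ of components of $\R^n\setminus K$ such that $\chi_{E\Delta G}$ extends from $N\setminus K$ to a locally constant function on $N$. Since $\R^n\setminus\Om$ is connected, we can assume that $G\subset\Om$, by passing to the complement if necessary. The set $K$ is Lebesgue null by the density estimates for minimal sets. Hence $P(E\Delta G)=P(E)-P(E,N)$. By minimality $P(E,N)=0$, that is, $K=\emptyset$.

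It follows that each point of $\overline\Om$ has a neighborhood in which $E$ is null or $E_2$ has full measure. Hence $P(E_1)=P(E)+P(E_1\setminus E_2)$. So the bounded set $E_1\setminus E_2$ has zero perimeter, and $E=E_1$. We have shown that near each point of $\overline\Om$, either $u_1\le t_1$ almost everywhere or $u_2>t_2$ almost everywhere. As this holds for almost all $t_1>t_2$,
\[
\operatorname*{ess\,lim\,sup}_{z'\to z}u_1(z')\le\operatorname*{ess\,lim\,inf}_{z'\to z}u_2(z')\qquad\text{for all }z\in\overline\Om.
\]
This gives $u_1\le u_2$. Applied to two copies of the same solution, it gives continuity.
\end{proof}

\begin{theorem}\label{thm:dirichlet}
Let $n\ge3$ and let $a\in C^s$ with $1<s<2$. For almost every $\omega$, the following holds for every bounded $C^2$ domain $\Om$ that has connected boundary and is strictly mean convex in $X_{a^\omega}$.
\begin{enumerate}
\item For each $f\in C(\partial\Om)$ the Dirichlet problem has a unique solution $u_f$. It is continuous on $\overline\Om$ and equals $f$ on $\partial\Om$.
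\item For $f_1,f_2\in C(\partial\Om)$ we have $\max_{\overline\Om}(u_{f_1}-u_{f_2})=\max_{\partial\Om}(f_1-f_2)$.
\item If $f$ is Lipschitz, then the $p$-harmonic functions of $X_{a^\omega}$ in $\Om$ with boundary data $f$ converge to $u_f$ in $L^1(\Om)$ as $p\to1^+$.
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (1) and (2) follow from Theorem~\ref{thm:smp} and Proposition~\ref{prop:dirichlet}, since adding a constant to the data adds the same constant to the solutions. By the proof of~\cite[Lemma~3.2]{KLLS}, the $p$-harmonic functions with $1<p<2$ are bounded in BV, and so form a precompact set in $L^1(\Om)$. By~\cite[Theorem~7.7]{KLLS}, every limit of them as $p\to1^+$ solves problem~(T). By~(1), every such limit equals $u_f$.
\end{proof}

\section{Sharpness of the exponent}

In this section we show that the condition $s>1$ cannot be relaxed to any smaller exponent. A surface that enters a layer of wavelets of amplitude $2^{-js}$ can lower its area by about $2^{-2js}$ by following their oscillations, whatever their signs. For $s<1$ this exceeds the cost, about $2^{-2j}$, of moving into the layer.

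\begin{theorem}\label{thm:sharp}
Let $n\ge3$ and $0<s<1$. There is $a=(a',0)\in C^s$, compactly supported in $\Om=B(0,4)$, such that for every $\omega$, every solution to the Dirichlet problem in $X_{a^\omega}$ with data $f(z)=z_n$ on $\partial\Om$ has a jump across $B_1\times\{0\}$. In particular, no $X_{a^\omega}$ satisfies the strong maximum principle.
\end{theorem}

Write $z=(x,y)\in\R^d\times\R$, and let $\Psi(x)=\psi(x_1)\varphi(x_2)\cdots\varphi(x_d)$. Choose an integer $L$ such that $\varphi$ and $\psi$ are supported in $[-L,L]$, and set
\[
h_j:=L2^{-j},\qquad \rho_j:=1+1/j,\qquad S_j:=B_{\rho_j}\setminus\overline{B}_{\rho_{j+1}}.
\]
The \emph{cells} of generation $j$ are the cubes $2^{-j}(m+[-L,L]^d)$, $m\in2L\Z^d$. Let $\Theta_j(x)=\sum_m\omega_{j,m}\Psi(2^jx-m)$, where the sum is over the cells contained in $S_j$. For a large $j_0$, let
\[
\xi(x,y):=\sum_{j\ge j_0}2^{-js}\Theta_j(x)\varphi(2^jy).
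\]
We let $a'$ be this function with all signs equal to $1$, so that $a^\omega=(\xi,0)$. Constants in this section do not depend on $j_0$ or on the signs.

Let $u_f$ be any solution, with $f$ extended so that $f=y$ near $\overline\Om$. For almost every $t\in(-h_{j_0},h_{j_0})$, the set $E=\{u_f>t\}$ has least perimeter for its exterior values. The weight $e^\xi$ equals $1$ where $|y|\ge h_{j_0}$. Comparison with half-spaces thus shows that in $\Om$,
\[
\{y>h_{j_0}\}\subset E\subset\{y>-h_{j_0}\}.
\]
Since $\xi$ is bounded in $C^s$, the set $E$ is an almost minimizer of the Euclidean perimeter, with relative error $Cr^s$ in balls of radius $r$. By Tamanini's $\eps$-regularity theorem~\cite{Ta}, for large $j_0$ the part of $\Om\cap\partial E$ above $B_3$ is the graph of a $C^1$ function $u$ with $|\nabla u|\le1$. This function minimizes $\int e^{\xi(x,u)}\sqrt{1+|\nabla u|^2}\,dx$ among its compactly supported Lipschitz perturbations with values in $(-1,1)$.

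\begin{lemma}\label{lem:contact}
There is $\gamma>0$ such that the following holds if $j_0$ is large. Let $j\ge j_0$, and let $B\subset S_j$ be a ball of radius $\ell_j:=j^22^{-j(1-s)}$ on which $|u|\le4h_j$. Then $|B\cap\{|u|\le h_j\}|\ge\gamma|B|$.
\end{lemma}

\begin{proof}
Let $\eps=2^{-js}$. Since $\int\psi=0$, we have $\Theta_j=\partial_1T$, where $|T|\le C2^{-j}$ and $T$ vanishes on the boundaries of the cells. Subtracting the null Lagrangian $1+\partial_1[\eps T\varphi(2^ju)]$, we see that $u$ minimizes in $B$ the integral of
\[
\mathcal L[u]:=e^\xi\big(\sqrt{1+|\nabla u|^2}-1\big)+(e^\xi-1-\xi)-\eps2^jT\varphi'(2^ju)\,\partial_1u,
\]
where $\xi=\xi(x,u)$. By Young's inequality and the bound $|\nabla u|\le1$,
\begin{equation}\label{eq:Lbounds}
\mathcal L[u]\ge c|\nabla u|^2-C\eps^2\chi_{\{|u|\le h_j\}},\qquad |\mathcal L[v]|\le C(|\nabla v|^2+\eps^2),
\end{equation}
where $v$ is any Lipschitz function.

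For constants $y_0$ and $b>0$, consider $u_*:=2^{-j}\big(y_0-b\eps\varphi'(y_0)\Theta_j\big)$. On each cell in $S_j$ we have $\int T\partial_1\Theta_j=-\int\Theta_j^2$. Hence the mean of $\mathcal L[u_*]$ over such a cell is at most
\[
\eps^2\big((Cb^2-cb)\varphi'(y_0)^2+C\varphi(y_0)^2\big)+O(\eps^3).
\]
First choose $b$ so that $Cb^2<cb$. Then choose $y_0$ so that the coefficient of $\eps^2$ is negative. This is possible, because a nonzero compactly supported function cannot satisfy $|\varphi'|\le C|\varphi|$ everywhere. Let $B^r$ be the ball of radius $r$ concentric with $B$. The cells are much smaller than $B$, and so for large $j_0$,
\begin{equation}\label{eq:gain}
\int_{B^r}\mathcal L[u_*]\,dx\le-c\eps^2|B|,\qquad \ell_j/2\le r\le\ell_j.
\end{equation}

Let $\sigma=\ell_j/j^2=2^{-j}/\eps$ and $\ell_j/2\le r\le\ell_j-\sigma$. Take a cutoff function $\chi$ that equals $1$ on $B^r$, vanishes outside $B^{r+\sigma}$, and satisfies $|\nabla\chi|\le2/\sigma$. Since $|u-u_*|\le C2^{-j}$, the competitor $v=\chi u_*+(1-\chi)u$ satisfies $|\nabla v|\le|\nabla u|+C\eps$. Suppose that the conclusion fails, and let $D(r)=\int_{B^r}|\nabla u|^2\,dx$. By minimality, \eqref{eq:Lbounds} and~\eqref{eq:gain},
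\[
cD(r)-C\gamma\eps^2|B|\le-c\eps^2|B|+C\big(D(r+\sigma)-D(r)\big)+Cj^{-2}\eps^2|B|.
\]
If $\gamma$ is small and $j_0$ is large, then $Q(r)=D(r)+\eps^2|B|$ satisfies $Q(r+\sigma)\ge(1+c)Q(r)$. Iterating $\lfloor j^2/2\rfloor$ times, we obtain
\[
2|B|\ge Q(\ell_j)\ge e^{cj^2}2^{-2js}|B|,
\]
which is false for large $j_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We show by induction that $|u|\le4h_j$ on $B_{\rho_j}$ for all $j\ge j_0$. This is true for $j=j_0$; assume it for some $j$.

Above $B_{\rho_j}$, the weight equals $1$ where $|y|\ge h_j$. Hence $v=(|u|-h_j)_+$ solves the uniformly elliptic equation $\dv\big((1+|\nabla u|^2)^{-1/2}\nabla v\big)=0$ where it is positive, and so it is a weak subsolution in $B_{\rho_j}$. Let $B$ be a ball of radius $\ell_j$ with $4B\subset S_j$. By Lemma~\ref{lem:contact} and the weak Harnack inequality~\cite[Theorem~8.18]{GT} for $\sup_{4B}v-v$,
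\[
\sup_Bv\le(1-c)\sup_{4B}v.
\]
Starting at any point of the middle sphere of $S_j$, we can iterate this at least $cj^{-2}/\ell_j=cj^{-4}2^{j(1-s)}$ times. Since $v\le3h_j$, for large $j_0$ we get $v\le h_j$ on that sphere. By the maximum principle the same bound holds inside it. Thus $|u|\le2h_j=4h_{j+1}$ on $B_{\rho_{j+1}}$, which completes the induction.

It follows that $u=0$ on $B_1$, for almost every $t\in(-h_{j_0},h_{j_0})$. Therefore $u_f\ge h_{j_0}$ in $B_1\times(0,1)$ and $u_f\le-h_{j_0}$ in $B_1\times(-1,0)$. The space is Euclidean near $\partial\Om$, and so the last assertion follows from Proposition~\ref{prop:dirichlet}.
\end{proof}

\section*{Appendix: A lower density bound}
\renewcommand{\thesection}{\Alph{section}}
\setcounter{section}{1}
\setcounter{equation}{0}

\begin{lemma}\label{lem:density}
Let $a\in C^s$ with $s>1$, let $E$ be minimal in $U$, and let $\Gamma$ be a union of components of $\reg\partial E$. If $z_0\in U\cap\overline\Gamma$, then $\cH^d(\Gamma\cap B(z_0,r))\ge cr^d$ for all small $r$.
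\end{lemma}

\begin{proof}
For $Z\in C^1_c(U;\R^n)$ vanishing near the singular set, stationarity gives
\[
\int_\Gamma\big(\Phi\dv Z-\nu\cdot DZ\,\Phi_\nu+\Phi_t\cdot\partial_Za\big)\,d\cH^d=0,
\]
where $\Phi$ and its derivatives are evaluated at $(a,\nu)$. By (R1) the singular set is $\cH^{d-1}$-null and $\Gamma$ satisfies an upper area bound. So the usual cutoff argument extends the identity to all $Z\in C_c^1(U;\R^n)$.

Let $z_1\in\Gamma$ be close to $z_0$, and use affine coordinates centered at $z_1$ in which $g(z_1)$ is Euclidean. As $a$ is Lipschitz,
\[
\Big|\int_\Gamma\dv_\Gamma Z\,d\cH^d\Big|\le C\int_\Gamma\big(|z||DZ|+|Z|\big)\,d\cH^d.
\]
Take $Z=\chi(|z|/r)z$, where $\chi$ is smooth and nonincreasing, $\chi=1$ on $[0,1/2]$ and $\chi=0$ on $[1,\infty)$. For $I(r)=\int_\Gamma\chi(|z|/r)\,d\cH^d$ we get $d\cdot I-rI'\le Cr(I+rI')$. Hence $e^{Cr}r^{-d}I(r)$ is nondecreasing for small $r$. Since $z_1$ is a regular point, its limit as $r\to0$ is a positive dimensional constant. Thus $\cH^d(\Gamma\cap B(z_1,r))\ge cr^d$, uniformly in $z_1$, and we let $z_1\to z_0$.
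\end{proof}

\end{document}
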